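\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\CC}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathfrak P}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cub}[2]{\left(\frac{#1}{#2}\right)_{3}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Sylvester's conjecture for $p\equiv8\pmod 9$]
{A short proof of Sylvester's conjecture for primes $p\equiv8\pmod 9$}
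\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\equiv8\pmod9$ be a prime. Burungale and Tian proved that the
curves $X^3+Y^3=p$ and $X^3+Y^3=p^2$ have analytic rank one, which
settled the last open case of Sylvester's conjecture. We give a short
proof of their theorem.

For an auxiliary prime $q$, a cubic cover of $X_0(q)$ with three branch
points maps onto the elliptic curve $y^2+y=x^3$. A count of these branch
points, with Mazur's theorem on the torsion of $J_0(q)$, shows that $y$
is an eta quotient up to a constant and a cube. It follows that a CM
point of conductor $p$ is not divisible by $\sqrt{-3}$ modulo $p$. Its
two cubic components then have infinite order, and the Gross--Zagier
formula gives the theorem.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The cube-sum problem}
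Is every prime $p\equiv4,7,8\pmod9$ of the form $a^3+b^3$ with
$a,b\in\Q$? The assertion that it is goes by the name of Sylvester's
conjecture; see \cite{DV09} for its history. For $m\ne0$, consider the
elliptic curve
\[
 E_m:\quad y^2+my=x^3 .
\]
Completing the square gives the model $y^2=x^3+m^2/4$. For rational $m$
it is $3$-isogenous over $\Q$ to $X^3+Y^3=mZ^3$, so $m$ is a sum of two
rational cubes as soon as $E_m(\Q)$ is infinite.

Our purpose is to give a short proof of the main theorem of Burungale and
Tian \cite[Theorem~1.1]{BT}.

\begin{theorem}\label{thm:main}
For every prime $p\equiv8\pmod9$,
\[
 \ord_{s=1}L(s,E_p)=\ord_{s=1}L(s,E_{p^2})=1 .
\]
\end{theorem}

\begin{corollary}\label{cor:main}
For such $p$ and $j=1,2$, the group $E_{p^j}(\Q)$ has rank one, the
Tate--Shafarevich group of $E_{p^j}/\Q$ is finite, and $p^j$ is a sum of
two rational cubes.
\end{corollary}

As in \cite{BT}, the whole of Sylvester's conjecture follows on adding
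Yin's theorem for the classes $4$ and $7$ \cite{Yin47,YinGZ}, which we do
not reprove.

\subsection{Prior work}

\subsubsection{Heegner points}
Heegner's method was brought to the cube-sum problem by Satg\'e
\cite{Satge}. For the classes $4$ and $7$, a proof was announced by
Elkies \cite{Elkies}, a proof under a cubic residue hypothesis was
published by Dasgupta and Voight \cite{DV18}, and the general case is due
to Yin. The paper \cite{Yin8} has a partial result for the class $8$.

The proof in \cite{BT} uses an auxiliary prime $q\equiv4\pmod9$ and the
two conjugate parametrizations of level $9q$ studied by Yin. It takes
from \cite{Yin47} their Manin--Stevens constant, their values at the
cusps, and a cube root of the ratio of their descent functions. From
these it computes a \emph{division boundary} attached to a vanishing
Hecke trace. It also uses a $3$-isogeny descent and a rank-zero converse
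theorem for a complementary twist.

\subsubsection{Converse theorems}
Theorem~\ref{thm:main} would also follow from a rank-one converse to the
Gross--Zagier--Kolyvagin theorem at the additive prime $3$. Kriz
\cite{Kriz} proposed an Iwasawa-theoretic route to this. A converse for
all elliptic curves over $\Q$ and all primes has been announced by OpenAI
\cite{OA}; see \cite{BTnotes} for an account. That argument is far longer
and passes through automorphic forms on a unitary group of signature
$(3,1)$.

\subsection{Outline of the proof}
Put $K=\Q(\sqrt{-3})$, $\lambda=\sqrt{-3}$ and $E=E_1$. We fix a prime
$q=\varpi\bar\varpi\equiv4\pmod9$ modulo which $p$ is not a cube.

\subsubsection{The cubic identity}
A theta series gives a map $\varphi=(x,y):Y\to E$, where $Y$ is a cyclic
cubic cover of $X_0(q)$. We scale $\varphi$ so that it does not factor
through $[\lambda]$. The function $y$ lives on $X_0(q)$, and the cover
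is $x^3=y(y+1)$. It has three branch points, so either they lie in three
different fibres of $y$ or they all lie in one. The second alternative
would give a $K$-rational point of order three on $J_0(q)$, and Mazur
showed that there is none. The first leads to
\begin{equation}\label{eq:intro}
 y=\bar\varpi^{-1}\,\frac{\eta(q\tau)^4}{\eta(\tau)^4}\cdot G^3,
 \qquad G\in K(X_0(q))^\times .
\end{equation}

\subsubsection{The CM point and its cubic components}
Evaluate $\varphi$ at a CM point of conductor $p$. The result $Q$ is
defined over the ring-class field of conductor $p$, and
\eqref{eq:intro} shows that its reduction is not in
$\lambda E(\F_{p^2})$. Since $9\mid p+1$, whereas $E(K)$ is killed by
$3$, both cubic components of $Q$ must have infinite order. They are
Heegner points for the elliptic curve $E_{q^2}/\Q$. The Gross--Zagier
formula then shows that $L(s,E_{p^j})L(s,E_{qp^{2j}})$ has at most a
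simple zero at $s=1$.

\subsubsection{Relation to earlier arguments}
The choice of $q$, the points of conductor $p$, their reduction at $p$
and the final product of $L$-functions all come from \cite{BT}.
Section~\ref{sec:components} is a shortened form of the group-ring
argument of \cite[\S8]{BT}. The parametrization by a theta series and
its extra symmetries are due to Yin, following Elkies' idea of
parametrizing a twist by $\varpi$; compare \cite[\S4.3]{BT}. Computing
the descent class of a Heegner point by a modular unit is the Eisenstein
descent of Mazur \cite{Mazur79} and Gross \cite{Gross}.

The new step is the identity \eqref{eq:intro} and its proof. It replaces
the results imported from \cite{Yin47}. Because it applies directly to
the point of conductor $p$, no Hecke trace or division boundary is
needed. Working with $E_{q^2}$ avoids the comparison of local weights in
\cite[\S9]{BT}, and the non-vanishing of the complementary $L$-value
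comes out as a consequence. The proof of Theorem~\ref{thm:main} assumes
no result of \cite{BT,Yin47,YinGZ}. Besides classical facts on modular
forms, complex multiplication and root numbers, it uses Faltings' isogeny
theorem and Theorems~\ref{thm:mazur} and~\ref{thm:yzz} below.

\subsection{Organization}
Sections~\ref{sec:param} and~\ref{sec:identity} construct $\varphi$ and
prove \eqref{eq:intro}. Sections~\ref{sec:cm} and~\ref{sec:components}
treat the CM point, and Section~\ref{sec:gz} deduces
Theorem~\ref{thm:main}. Appendix~\ref{app} works out the case $q=13$.

\subsection{Notation and conventions}

\subsubsection{The CM field}
Put $\omega=e^{2\pi i/3}$, $\OO=\Z[\omega]$ and
$\lambda=\omega-\omega^2$. A bar denotes complex conjugation. Every
$\alpha\in\OO$ prime to $3$ can be written $\pm\omega^k\alpha_0$ with
$\alpha_0$ \emph{primary}, that is, $\alpha_0\equiv1\pmod3$. For coprime
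primary $\alpha,\beta$, cubic reciprocity \cite[Ch.~9]{IR} reads
\[
 \cub{\alpha}{\beta}=\cub{\beta}{\alpha},\qquad
 \cub{\omega}{\beta}=\omega^{(N\beta-1)/3}.
\]
For $m\in K^\times$ and $\sigma\in\Gal(\bar K/K)$ put
$\kappa_m(\sigma)=\sigma(\sqrt[3]m)/\sqrt[3]m$. Frobenius elements are
arithmetic, so $\kappa_m(\Frob_\alpha)=\cub m\alpha$ for a prime $\alpha$
coprime to $3m$.

\subsubsection{The curves}
The ring $\OO$ acts on $E_m$ by $[\omega](x,y)=(\omega x,y)$. If
$t^3=m\in K^\times$, then $\iota_t(x,y)=(t^2x,t^3y)$ is an $\OO$-linear
isomorphism $E\to E_m$, and
\begin{equation}\label{eq:twist}
 \sigma(\iota_tR)=[\kappa_m(\sigma)^{-1}]\,\iota_t(\sigma R)
 \qquad(R\in E(\bar K),\ \sigma\in\Gal(\bar K/K)).
\end{equation}
The Hecke character of $E_m/K$ is $\psi_m=\psi_1\kappa_m^{-1}$, where
$\psi_1((\alpha))=\alpha$ for primary $\alpha$ \cite[Ch.~18]{IR}. For
rational $m$ one has $L(s,E_m)=L(s,\psi_m)$.

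Over $K$ the curve $E$ is isomorphic to the Fermat cubic, whose only
$K$-points are its nine flexes \cite[\S17.8]{IR}. For a prime
$p\equiv2\pmod3$, the Frobenius of $E$ over $\F_{p^2}$ is
$\psi_1((p))=-p$. Thus, as $\OO$-modules,
\begin{equation}\label{eq:points}
 E(K)=E[3],\qquad E(\F_{p^2})\simeq\OO/(p+1).
\end{equation}
We uniformize $E(\CC)=\CC/\Lambda$ by $x=\wp(z)$ and $2y+1=\wp'(z)$. The
lattice $\Lambda$ is free of rank one over $\OO$, and
\begin{equation}\label{eq:laurent}
 x\in z^{-2}\bigl(1+z^6\Q[[z^6]]\bigr),\qquad y\in -z^{-3}+\Q[[z^3]].
\end{equation}
Finally,
\begin{equation}\label{eq:lambda}
 [\lambda](x,y)=\left(\frac{y^2+y+1}{\lambda^2x^2},\
 \Bigl(\frac{y-\omega^2}{\lambda x}\Bigr)^3\right).
\end{equation}
Indeed, the right side lies on $E$ because
$(y-\omega)^3-(y-\omega^2)^3=(\lambda x)^3$, and its leading terms at
the origin are $(\lambda z)^{-2}$ and $-(\lambda z)^{-3}$. The function
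$y$ has divisor $3((0,0))-3(O)$, so it is not a cube on $E$. Hence
\eqref{eq:lambda} says that \emph{the \'etale triple cover
$[\lambda]:E\to E$ is obtained, over $K$, by adjoining a cube root of
$y$.}

\subsubsection{Modular functions}
We write $w^c=e^{2\pi ic\tau}$. Let $\mathcal F_N$ be the field of
modular functions for $\Gamma(N)$ with Fourier coefficients in
$\Q(\zeta_N)$. The group $\mathrm{GL}_2(\Z/N\Z)$ acts on it on the right:
$\mathrm{SL}_2$ acts by substitution, and $\sm100d$ acts on coefficients
by $\zeta_N\mapsto\zeta_N^d$.

\part{The auxiliary modular curve}

\section{The modular parametrization}\label{sec:param}
In this section we choose $q$ and construct the cover $Y$ and the map
$\varphi$. Lemma~\ref{lem:rho} moves a theta series from level $9q$ to
$\Gamma_0(q)$, and Lemma~\ref{lem:periods} normalizes its periods. A
prime $p\equiv8\pmod9$ is fixed from now on.

\subsection{The auxiliary prime}
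Since $\sqrt[3]p\notin\Q(\zeta_9)$, the field $\Q(\zeta_9,\sqrt[3]p)$ has
an automorphism with $\zeta_9\mapsto\zeta_9^4$ and
$\sqrt[3]p\mapsto\omega\sqrt[3]p$. It fixes no cube root of $p$. By
Chebotarev's theorem we may therefore fix a prime $q$ such that
\begin{equation}\label{eq:q}
 q\equiv4\pmod9,\qquad p\text{ is not a cube modulo }q .
\end{equation}
Write $q=\varpi\bar\varpi$ with $\varpi$ primary, and put
$\chi=\cub{\cdot}{\varpi}$. The first condition gives
$\chi(\omega)=\omega$.

\subsection{The theta series}
For $\alpha\in\OO$ prime to $3\varpi$, let $\epsilon(\alpha)=\pm1$ be its
residue modulo $\lambda$. Then
\[
 \psi_\varpi((\alpha))=\epsilon(\alpha)\chi(\alpha)^{-1}\alpha .
\]
Indeed, both sides are unchanged when $\alpha$ is multiplied by a unit,
and they agree for primary $\alpha$ by cubic reciprocity. So
$\psi_\varpi$ has conductor $\lambda\varpi$. By
\cite[Theorem~4.8.2]{Miyake},
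\[
 g=\sum_{(\mathfrak a,\lambda\varpi)=1}\psi_\varpi(\mathfrak a)\,
 w^{N\mathfrak a}=\sum_{n\equiv1\ (3)}a_nw^n
\]
is a newform of weight two, level $9q$ and nebentypus $\chi^{-1}|_\Z$.
Put $h(\tau)=g(\tau/3)$, and let $\bar g,\bar h$ be the series with
conjugate coefficients.

The group $\mathrm{SL}_2(\F_3)$ is generated by the conjugate elements
$\sm1101$ and $\sm10{-1}1$, and has a character $\nu$ sending both to
$\omega$. Define a cubic character of $\Gamma_0(q)$ by
\[
 \rho(\gamma)=\nu(\gamma)\chi(a),\qquad\gamma=\sm abcd .
\]

\begin{lemma}\label{lem:rho}
One has $h|_2\gamma=\rho(\gamma)h$ for all $\gamma\in\Gamma_0(q)$.
\end{lemma}

\begin{proof}
The group $\Gamma_0(q)$ is generated by $\Gamma_0(q)\cap\Gamma(3)$,
$T=\sm1101$ and $T'=\sm10{-q}1$. For
$\gamma\in\Gamma_0(q)\cap\Gamma(3)$ the matrix $\sm a{b/3}{3c}d$ lies in
$\Gamma_0(9q)$, so $h|_2\gamma=\chi(d)^{-1}h=\rho(\gamma)h$. The Fourier
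expansions show that $T$ multiplies both $h$ and $\bar h$ by $\omega$.
The Fricke involution of level $9q$ sends $g$ to a multiple of $\bar g$
\cite[Theorem~4.6.15]{Miyake}. Equivalently, $W=\sm0{-1}q0$ sends $h$ to
a multiple of $\bar h$. As $T'=WTW^{-1}$, we get $h|_2T'=\omega h$.
Finally, $\rho(T)=\rho(T')=\omega$.
\end{proof}

\subsection{The map to \texorpdfstring{$E$}{E}}
Put $X=X_0(q)$, and let $Y$ be the compact modular curve of
$\Gamma=\ker\rho$. It is a cyclic cubic cover of $X$. Put
\[
 I(\tau)=\sum_n\frac{a_n}{n}\,w^{n/3}\ \in\ w^{1/3}\bigl(1+wK[[w]]\bigr).
\]
Then $dI=\frac{2\pi i}3h\,d\tau$ is a holomorphic differential on $Y$.

\begin{lemma}\label{lem:periods}
There is $t\in\CC^\times$, with
$t^3\in\varpi K^{\times3}\cup\bar\varpi K^{\times3}$, such that the
periods of $t\,dI$ on $Y$ generate $\Lambda$ as an $\OO$-module.
\end{lemma}

\begin{proof}
We use the model of $X_1(9q)$ over $\Q$ on which the $K$-rational
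differentials are those with Fourier coefficients in $K$. The coefficient
field of $g$ is $K$, as its nebentypus is cubic. So the quotient $A_g$ of
$J_1(9q)$ attached to $g$ is an abelian surface over $\Q$. Its
differentials are spanned by $g\,dw/w$ and $\bar g\,dw/w$, and up to
finitely many Euler factors \cite[\S7.5]{Shimura},
\[
 L(s,A_g)=L(s,\psi_\varpi)L(s,\overline{\psi_\varpi})=L(s,E_\varpi/K).
\]
By Faltings' isogeny theorem \cite{Faltings}, $A_g$ is isogenous to the
Weil restriction of $E_\varpi$. Over $K$ it is therefore isogenous to
$E_\varpi\times E_{\bar\varpi}$.

The curve $E_m$ has discriminant $-27m^4$, so exactly one of the two
factors has good reduction at $\varpi$. Thus they are not $K$-isogenous,
and the Hecke operators preserve the line of differentials coming from
each. These two lines are then the eigenlines of $g$ and $\bar g$, in
some order. Hence, for some $m\in\{\varpi,\bar\varpi\}$, a $K$-morphism
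$X_1(9q)\to E_m$ pulls $dx/(2y+m)$ back to a $K^\times$-multiple of
$g\,dw/w$.

The period lattice of $dx/(2y+m)$ is $t_0^{-1}\Lambda$, where $t_0^3=m$.
So the homomorphism $\Gamma\to\CC$, $\gamma\mapsto I(\gamma\tau)-I(\tau)$,
takes values in $t_0^{-1}K\Lambda$ on a subgroup of finite index, and
hence on all of $\Gamma$. Its image is the group of periods of $dI$,
which is non-zero and finitely generated. Since $\OO$ is principal, the
$\OO$-span of the image is $t^{-1}\Lambda$ for some $t\in t_0K^\times$.
\end{proof}

Fix such a $t$ and define
\[
 \varphi:Y\longrightarrow E,\qquad\varphi(\tau)=tI(\tau)\bmod\Lambda .
\]
It sends $\infty$ to $O$. It does not factor through $[\lambda]:E\to E$,
since otherwise the periods of $t\,dI$ would lie in $\lambda\Lambda$.

From now on $x$ and $y$ also denote the co-ordinates of $\varphi$. We
have $\varphi(\tau+1)=[\omega]\varphi(\tau)$, and $T$ generates
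$\Gamma_0(q)/\Gamma$. Therefore
\begin{equation}\label{eq:xy}
 x\circ\gamma=\rho(\gamma)x,\qquad y\circ\gamma=y
 \qquad(\gamma\in\Gamma_0(q)).
\end{equation}
By \eqref{eq:laurent},
\begin{equation}\label{eq:expansions}
 t^2x\in K((w^{1/3})),\qquad y\in-t^{-3}w^{-1}+K[[w]].
\end{equation}
So $y\in K(X)$, and $Y\to X$ is the cover $x^3=y(y+1)$. We give $Y$ the
$K$-structure with function field $K(X)(x)$. Then $\varphi$ is defined
over $K$.

\section{A cubic identity on \texorpdfstring{$X_0(q)$}{X0(q)}}
\label{sec:identity}
This section determines $y$ modulo cubes
(Proposition~\ref{prop:identity}). We need the branch points of
$Y\to X$, found in Lemma~\ref{lem:branch}, and the absence of
$K$-rational $3$-torsion on $J_0(q)$.

\subsection{The branch points}
For an integer $r$ with $r\equiv1\pmod3$ and $q\mid r^2+r+1$, put
\[
 \tau_r=\frac{\omega-r}q,\qquad
 \gamma_r=\begin{pmatrix}-1-r&-(r^2+r+1)/q\\ q&r\end{pmatrix}
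 \in\Gamma_0(q).
\]
Then $\gamma_r\binom{\tau_r}1=\omega\binom{\tau_r}1$. So $\tau_r$ is an
elliptic point of order three, with stabilizer generated by
$\pm\gamma_r$. We fix such an $r$ with $r\equiv\omega\pmod\varpi$, and
let $P_0\in X$ be the image of $\tau_r$.

\begin{lemma}\label{lem:branch}
The cover $Y\to X$ is branched exactly at $\infty$, $0$ and $P_0$.
Moreover $P_0\in X(K)$.
\end{lemma}

\begin{proof}
A point is a branch point exactly when $\rho$ is non-trivial on its
stabilizer. This can happen only at the two cusps and the two elliptic
points of order three of $X$. It happens at the cusps because
$\rho(T)=\rho(T')=\omega$. Since $\gamma_r\equiv\sm1011\pmod3$ and
$-1-r\equiv r^2\pmod q$,
\[
 \rho(\gamma_r)=\omega^{-1}\chi(r)^2=\omega .
\]
For an admissible $r'\equiv\omega^2\pmod\varpi$ the same calculation
gives $\rho(\gamma_{r'})=1$. So $\tau_{r'}$ is the other elliptic point,
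and it is not a branch point. As the cover and both cusps are defined
over $K$, so is $P_0$.
\end{proof}

\subsection{The descent function}

\begin{theorem}[{Mazur \cite[Theorems~1 and~2]{Mazur77}}]\label{thm:mazur}
Let $N\ge5$ be a prime and $n$ the numerator of $(N-1)/12$. The torsion
subgroup of $J_0(N)(\Q)$ and the maximal $\mu$-type subgroup of $J_0(N)$
are both cyclic of order $n$.
\end{theorem}

\begin{lemma}\label{lem:cubes}
If the divisor of $f\in K(X)^\times$ is divisible by $3$, then
$f\in K^\times K(X)^{\times3}$.
\end{lemma}

\begin{proof}
For $N=q$ the number $n$ is prime to $3$, since $9\nmid q-1$. So $J_0(q)$
has no Galois submodule isomorphic to $\Z/3\Z$ or $\mu_3$. The two
eigenspaces of complex conjugation on $J_0(q)(K)[3]$ are sums of copies
of these modules, whence $J_0(q)(K)[3]=0$. The $K$-rational divisor
$\frac13\operatorname{div}(f)$ is thus principal. By Hilbert's
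Theorem~90 it is the divisor of a function in $K(X)$.
\end{proof}

Since $24\mid4(q-1)$, the eta quotient
\[
 u(\tau)=\eta(q\tau)^4/\eta(\tau)^4
\]
is a function on $X$, defined over $\Q$. As $(q-1)/6\equiv-1\pmod3$,
\begin{equation}\label{eq:divu}
 \operatorname{div}(u)=\tfrac{q-1}6\bigl((\infty)-(0)\bigr)
 \equiv(0)-(\infty)\pmod3 .
\end{equation}

\begin{proposition}\label{prop:identity}
After replacing $t$ by $-t$ if necessary,
\[
 y\in\bar\varpi^{-1}u\,K(X)^{\times3},\qquad
 t^3\in\bar\varpi K^{\times3},\qquad
 u(P_0)\in\bar\varpi K^{\times3}.
\]
\end{proposition}

\begin{proof}
Consider the fibres of $y:X\to\mathbf P^1$ over $0$, $-1$ and $\infty$.
The branch points of $x^3=y(y+1)$ are exactly the points that occur in
these three fibres with multiplicity prime to $3$. By
Lemma~\ref{lem:branch} there are three such points.

Suppose that $3\mid\deg y$. Then none of these fibres contains exactly
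one branch point, so all three branch points lie in the same fibre. It is
the fibre over $\infty$, by \eqref{eq:expansions}. Hence the divisor of
$y/(y+1)$ is divisible by $3$, and this function is a cube in $\CC(X)$ by
Lemma~\ref{lem:cubes}. Then
\[
 y=\Bigl(\frac yx\Bigr)^3\,\frac{y+1}{y}
\]
is a cube in $\CC(Y)$. By \eqref{eq:lambda}, $\varphi$ factors through
$[\lambda]$, a contradiction.

So $3\nmid\deg y$. Each of the three fibres then contains a branch point,
and hence exactly one. Replacing $t$ by $-t$ replaces $y$ by $-1-y$, so
we may assume that $y(0)=0$ and $y(P_0)=-1$. As $y$ has a simple pole at
$\infty$, it follows that
$\operatorname{div}(y)\equiv(0)-(\infty)\pmod3$. By \eqref{eq:divu} and
Lemma~\ref{lem:cubes},
\[
 y=c^{-1}u\,G^3,\qquad c\in K^\times,\quad G\in K(X)^\times .
\]
Compare leading coefficients at $\infty$, and then evaluate at $P_0$.
This gives
\[
 t^3\equiv c\equiv u(P_0)\pmod{K^{\times3}} .
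\]
By Lemma~\ref{lem:periods}, this common class is that of $\varpi$ or of
$\bar\varpi$. Now $\Z q\tau_r+\Z=\OO$ and
$\Z\tau_r+\Z=q^{-1}\varpi\OO=\bar\varpi^{-1}\OO$, so
\[
 u(P_0)^6=\Delta(\OO)/\Delta(\bar\varpi^{-1}\OO)=\bar\varpi^{-12}.
\]
Thus $u(P_0)$ is a unit at $\varpi$, and the class is that of
$\bar\varpi$.
\end{proof}

We keep this choice of $t$ in what follows.

\part{The CM point and Gross--Zagier}

\section{The CM point of conductor \texorpdfstring{$p$}{p}}\label{sec:cm}
Let $P\in Y$ be the image of $\tau_*=p\tau_r$, and put $Q=\varphi(P)$.
This section shows that $P$ is defined over the ring-class field of
conductor $p$ (Proposition~\ref{prop:field}). It then uses the cubic
identity to show that $Q$ is not divisible by $\lambda$ modulo $p$
(Proposition~\ref{prop:reduction}).

\subsection{The ring-class field}
Let $H$ be the ring-class field of the order $\OO_p=\Z[p\omega]$. Its
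Galois group over $K$ is $\F_{p^2}^\times/\F_p^\times\mu_3$, of order
$(p+1)/3$. A prime of $K$ other than $(p)$ splits completely in $H$
exactly when it has a generator in $\OO_p$. The extension $H/K$ is
unramified outside $p$ and $K$ has class number one, so $(p)$ is totally
ramified in $H$. Let $\PP$ be the prime above it; its residue field is
$\F_{p^2}$.

\begin{lemma}\label{lem:L}
The field $L=K(\sqrt[3]p)$ is contained in $H$.
\end{lemma}

\begin{proof}
Let $\alpha=\pm\omega^k\alpha_0\in\OO_p$ generate a prime of $K$ not
dividing $3p$. Modulo $p$ the element $\alpha$ lies in $\F_p^\times$, so
it is a cube. So is $\omega$, since $9\mid p^2-1$. Hence
$\cub p\alpha=\cub{\alpha_0}p=1$. Thus almost every prime that splits
completely in $H$ splits in $L$.
\end{proof}

\subsection{The field of definition}
For $\alpha\in K$ define $M(\alpha)\in M_2(\Q)$ by
$M(\alpha)\binom{\tau_*}1=\alpha\binom{\tau_*}1$. Then
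\begin{equation}\label{eq:M}
 M(p\omega)=\begin{pmatrix}-p(1+r)&-p^2(r^2+r+1)/q\\ q&pr\end{pmatrix},
\end{equation}
so the lattice $\Z\tau_*+\Z$ has multiplier ring $\OO_p$. We use
Shimura's reciprocity law in the following form. If $F\in\mathcal F_N$
is finite at $\tau_*$, then $F(\tau_*)\in K^{\rm ab}$, and for almost all
primes $(\alpha)$ of $K$ with $\alpha\in\OO_p$,
\begin{equation}\label{eq:reciprocity}
 \Frob_\alpha\bigl(F(\tau_*)\bigr)=F^{M(\alpha)}(\tau_*).
\end{equation}
This is \cite[Theorem~6.31]{Shimura} for the finite idele equal to $1$ at
$(\alpha)$ and to $\alpha^{-1}$ elsewhere.

\begin{proposition}\label{prop:field}
One has $P\in Y(H)$, and hence $Q\in E(H)$.
\end{proposition}

\begin{proof}
Let $\alpha=\pm\omega^k\alpha_0\in\OO_p$ generate a prime of $K$ not
dividing $3pq$. The lower-left entry of $M(\alpha)$ is divisible by $q$,
so we can write
\[
 M(\alpha)\equiv\sm100{N\alpha}\gamma\pmod{3q},\qquad
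 \gamma\in\Gamma_0(q).
\]
As $N\alpha\equiv1\pmod3$, the first factor acts trivially on Fourier
coefficients in $K$, and $\gamma\equiv M(\alpha)\pmod3$.

We compute $\rho(\gamma)$ from \eqref{eq:M}. Modulo $3$ we have
$-p\omega\equiv\omega$ and $M(-p\omega)\equiv\sm10{-1}1$, so
$\nu(\gamma)=\omega^k$. Modulo $\varpi$ we have
$-p(1+r)\equiv p\bar\omega$, so the upper-left entry of $\gamma$ is
congruent to $\bar\alpha$. Therefore
\[
 \rho(\gamma)=\omega^k\chi(\bar\alpha)=\chi(\bar\alpha_0)
 =\cub{\varpi}{\bar\alpha}=\cub{\bar\varpi}{\alpha}^{2}
 =\frac{\Frob_\alpha(t^2)}{t^2},
\]
where the last step uses $t^3\in\bar\varpi K^{\times3}$.

Now let $F=Gx^i$, with $G\in K(X)$ and $i\in\{0,1\}$, be finite at
$\tau_*$. By \eqref{eq:xy} and \eqref{eq:expansions}, the function
$t^{2i}F$ lies in $\mathcal F_{3q}$, has coefficients in $K$, and is
multiplied by $\rho(\gamma)^i$ under $M(\alpha)$. So
\eqref{eq:reciprocity} shows that $\Frob_\alpha$ fixes $F(\tau_*)$ for
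almost all $(\alpha)$ as above. By Chebotarev's theorem,
$F(\tau_*)\in H$.

The case $i=0$ shows that the image $P'$ of $P$ in $X$ is $H$-rational.
Its multiplier ring is $\OO_p\ne\OO$, so $P'$ is not a branch point. We
can therefore choose $G$ with $Gx$ finite and non-zero at $P$. This
function separates the three points above $P'$, and its value at $P$ lies
in $H$. Hence $P\in Y(H)$.
\end{proof}

\subsection{Reduction at \texorpdfstring{$p$}{p}}
A tilde denotes reduction modulo $\PP$.

\begin{proposition}\label{prop:reduction}
The point $\widetilde Q$ does not lie in $\lambda E(\F_{p^2})$.
\end{proposition}

\begin{proof}
The map $z\mapsto pz$ is an isogeny of degree $p$ from
$\CC/(\Z\tau_r+\Z)$ to $\CC/(\Z\tau_*+\Z)$, respecting the subgroups
generated by $1/q$. Since $p$ is inert in $K$, these curves have
supersingular reduction above $p$. So the isogeny reduces to the
$p$-power Frobenius followed by an isomorphism. In other words, on $X$
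modulo $p$, the point $P'$ is the image of $P_0$ under Frobenius. The
functions $u^{\pm1}$ have integral Fourier coefficients, so $u$ is a unit
on the open modular curve $Y_0(q)$ over $\Z[1/q]$. Hence
\[
 u(P)\equiv u(P_0)^p\not\equiv0\pmod\PP .
\]
By Proposition~\ref{prop:identity}, the class of $u(P)/\bar\varpi$ in
$\F_{p^2}^\times/\F_{p^2}^{\times3}$ is that of $\bar\varpi^{\,p-1}$,
which is that of $\bar\varpi$. It is non-trivial, because
$\cub{\bar\varpi}p=\cub p{\bar\varpi}\ne1$ by \eqref{eq:q}. So
$u(P)/\bar\varpi$ is not a cube in the completion $H_\PP$.

Let $Y^\circ$ be $Y$ with its cusps removed. The pull-back of
$[\lambda]:E\to E$ by $\varphi$ is a finite \'etale cover of $Y^\circ$,
and so is the cover given by a cube root of $u/\bar\varpi$. By
\eqref{eq:lambda} and Proposition~\ref{prop:identity} they have the same
generic fibre. As $Y^\circ$ is normal, they are isomorphic over $K$. The
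second has no $H_\PP$-point above $P$, so $Q\notin\lambda E(H_\PP)$.
Finally, reduction $E(H_\PP)\to E(\F_{p^2})$ is surjective, and
$\lambda$ is invertible on its kernel, a pro-$p$ group. The proposition
follows.
\end{proof}

\section{The two cubic components}\label{sec:components}
We now turn Proposition~\ref{prop:reduction} into points of infinite
order, by comparing the two groups in \eqref{eq:points}. Let $\sigma_0$
be the generator of $\Gal(L/K)$ with $\kappa_p(\sigma_0)=\omega$. For
$j=1,2$ define points of $E(L)$ by
\[
 Z=\operatorname{Tr}_{H/L}Q,\qquad
 Z_j=(\sigma_0-[\omega^{-j}])Z,\qquad
 R_j=(\sigma_0-1)Z_j .
\]

\begin{theorem}\label{thm:nontorsion}
For $j=1,2$ the point $R_j$ has infinite order, and
$\sigma R_j=[\kappa_{p^j}(\sigma)]R_j$ for all $\sigma\in\Gal(\bar K/K)$.
\end{theorem}

\begin{proof}
The second assertion follows from
$(\sigma_0-[\omega^j])R_j=(\sigma_0^3-1)Z=O$.

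Since $H/K$ is totally ramified at $p$, conjugate points of $E(H)$ have
the same reduction. As $[H:L]=(p+1)/9$, this gives
\[
 \widetilde R_j=O,\qquad
 3\widetilde Z_j=\Bigl[(1-\omega^{-j})\frac{p+1}3\Bigr]\widetilde Q .
\]
The last multiplier is a unit times $(p+1)/\lambda$. In
$E(\F_{p^2})\simeq\OO/(p+1)$ it kills only the multiples of $\lambda$.
So $3Z_j\ne O$ by Proposition~\ref{prop:reduction}. Since $E(K)=E[3]$,
the point $Z_j$ is not $K$-rational, which means that $R_j\ne O$.

The ramification index of $L/\Q$ at $p$ is $3<p-1$. So the kernel of
reduction on $E(L)$ is torsion-free
\cite[IV.3.2, IV.6.1, VII.2.2]{Silverman}. As $R_j$ is a non-zero element
of this kernel, it has infinite order.
\end{proof}

\begin{remark}
This already shows that $p$ and $p^2$ are sums of two rational cubes. By
\eqref{eq:twist}, $R_j$ twists to a point $R\in E_{p^j}(K)$ of infinite
order. The traces of $R$ and $[\omega]R$ to $E_{p^j}(\Q)$ cannot both be
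torsion, for then $[\lambda]R$ would be.
\end{remark}

\section{The Gross--Zagier formula}\label{sec:gz}
It remains to pass from Theorem~\ref{thm:nontorsion} to $L$-functions.
The formula of Yuan--Zhang--Zhang holds for an arbitrary modular
parametrization, and we need only its qualitative consequence. So there
is no test vector to identify and no local factor to compute.

\subsection{A non-vanishing criterion}
For an elliptic curve $A/\Q$ and a finite-order character $\theta$ of
$\Gal(K^{\rm ab}/K)$, let $L(s,A,\theta)$ be the $L$-function of $A/K$
twisted by $\theta$, with centre $s=1$.

\begin{theorem}[Yuan--Zhang--Zhang]\label{thm:yzz}
Let $\Phi\in A(\mathcal F_N)$ satisfy $\Phi(\infty)=O$, and let
$\tau\in K$ lie in the upper half-plane. Suppose that $\theta$, viewed as
an idele class character, is trivial on $\mathbf A_\Q^\times$. If the
$\theta$-component of $\Phi(\tau)$ in $A(K^{\rm ab})\otimes_\Z\CC$ is
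non-zero, then $\ord_{s=1}L(s,A,\theta)\le1$.
\end{theorem}

This is a special case of \cite[Theorem~1.2]{YZZ}, as follows. The field
$\mathcal F_N$ is the function field of the adelic modular curve of full
level $N$ over $\Q$. So $\Phi$ is a $\Q$-morphism from that curve to $A$,
and it sends a cusp on each geometric component to $O$. The Hodge class
is a rational combination of cusps. By the Manin--Drinfeld theorem,
$\Phi$ therefore belongs to the space $\pi_A$ of \cite{YZZ}. The cited
theorem gives
\[
 \langle P_\theta(\Phi),P_{\theta^{-1}}(\Phi)\rangle
 =C\cdot L'(\tfrac12,\pi_A,\theta),\qquad C\in\CC .
\]
Here $L(s,\pi_A,\theta)$ is the completion of $L(s+\frac12,A,\theta)$,
and the pairing is the bilinear N\'eron--Tate pairing. Up to a positive
constant, the two points are the $\theta^{\pm1}$-components of
$\Phi(\tau)$. They are interchanged by conjugation of the scalars $\CC$.
So the left side is positive when they are non-zero, and then the
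derivative cannot vanish.

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $j\in\{1,2\}$. Choose $b$ with $b^3=q^2$, and put
\[
 A=E_{q^2},\qquad
 \Phi=\iota_b\circ\varphi=\bigl((b/t)^2\,t^2x,\ q^2y\bigr),\qquad
 \theta=\kappa_{qp^j}.
\]
By Proposition~\ref{prop:identity},
$(t/b)^3\in q\bar\varpi K^{\times3}$. The number $-q\bar\varpi$ is the
cube of a cubic Gauss sum \cite[\S9.4]{IR}, so $t/b\in\Q(\zeta_{3q})$.
By \eqref{eq:xy} and \eqref{eq:expansions} it follows that
$\Phi\in A(\mathcal F_{3q})$. Also $\Phi(\infty)=O$.

Since $qp^j$ is rational, conjugation by the non-trivial element of
$\Gal(K/\Q)$ inverts $\theta$. So $\theta$ is trivial on the norms of
ideles of $K$, and its restriction to $\mathbf A_\Q^\times$ has order at
most two. As $\theta$ is cubic, this restriction is trivial.

Consider the Galois module $V=A(K^{\rm ab})\otimes_\OO\CC$. By
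\eqref{eq:twist}, the vector $\iota_bR_j\in V$ lies in the span of the
conjugates of $\iota_bQ=\Phi(\tau_*)$. By Theorem~\ref{thm:nontorsion}
it is non-zero, and it is an eigenvector with character
$\kappa_{q^2}^{-1}\kappa_{p^j}=\theta$. So the $\theta$-component of
$\Phi(\tau_*)$ is non-zero in $V$. It is then also non-zero in
$A(K^{\rm ab})\otimes_\Z\CC$, of which $V$ is a quotient.
Theorem~\ref{thm:yzz} gives $\ord_{s=1}L(s,A,\theta)\le1$.

On the other hand,
\[
 L(s,A,\theta)
 =L(s,\psi_{q^2}\theta)\,L(s,\overline{\psi_{q^2}}\,\theta)
 =L(s,\psi_{q^2}\theta)\,L(s,\psi_{q^2}\theta^{-1}),
\]
where the second equality replaces each ideal by its conjugate. Since
$\psi_m=\psi_1\kappa_m^{-1}$, the last two characters are
$\psi_{qp^{2j}}$ and $\psi_{p^j}$. Thus
\[
 \ord_{s=1}L(s,E_{qp^{2j}})+\ord_{s=1}L(s,E_{p^j})\le1 .
\]
Both functions are entire. For $p\equiv8\pmod9$ the curve $E_{p^j}$ has
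root number $-1$ \cite{BS}, so $L(1,E_{p^j})=0$. Hence
$\ord_{s=1}L(s,E_{p^j})=1$. We also find that $L(1,E_{qp^{2j}})\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
An elliptic curve over $\Q$ of analytic rank one has rank one and finite
Tate--Shafarevich group \cite{GZ,Kolyvagin}. The isogenous curve
$X^3+Y^3=p^jZ^3$ then has infinitely many rational points, and only one
of them has $Z=0$.
\end{proof}

\appendix

\section{An example}\label{app}
This appendix is not used above; it gives a check on the signs in
Sections~\ref{sec:param} and~\ref{sec:identity}. The prime $q=13$
satisfies \eqref{eq:q} whenever $p\not\equiv\pm1,\pm5\pmod{13}$. Take
$\varpi=4+3\omega$. The curve $X_0(13)$ has genus zero, with co-ordinate
\[
 v=\eta(\tau)^2/\eta(13\tau)^2=w^{-1}-2-w+\cdots,\qquad u=v^{-2}.
\]
Its elliptic points of order three are the roots $-\varpi,-\bar\varpi$ of
$v^2+5v+13$. Since $u(P_0)^6=\bar\varpi^{-12}$, we have
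$v(P_0)=-\bar\varpi$.

By Lemma~\ref{lem:branch} the curve $Y$ has genus one. The periods of
$t\,dI$ are stable under $\omega$, so they form the lattice $\Lambda$ and
$\varphi$ is an isomorphism. Hence $y$ has degree one on $X$, and
\[
 y=v/\bar\varpi=\bar\varpi^{-1}u\,v^3 .
\]
The differential $dz=dy/(3x^2)$ is then proportional to
\[
 \frac{-dv}{\bigl(v(v+\bar\varpi)\bigr)^{2/3}}
 =\bigl(w^{1/3}-2\omega^2w^{4/3}-\omega^2w^{7/3}+\cdots\bigr)\frac{dw}w .
\]
This agrees with the theta series $h$. Indeed, $\chi$ takes the value
$\omega$ at each of the primary primes $-2$, $1+3\omega$ and
$-2-3\omega$, so $a_4=-2\omega^2$ and $a_7=-\omega^2$.

\end{document}
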